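# A Hopf–Lax formula for Temple systems and a short proof of the Ancona–Coclite attainability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancona and Coclite described, by Oleinik-type inequalities, the profiles that a genuinely nonlinear Temple system can reach under boundary control. We give a short, self-contained proof of their theorem. The main tool is a Hopf–Lax formula for Temple systems, in which the vector potential of the solution is the unique solution of $n$ scalar min–max equations. The controlled trajectory is obtained by using this formula once forward and once backward in time. No approximate solutions and no well-posedness or regularity theory are needed, and the control time is halved.

## 1. The theorem

### Setting

Consider
$$u_t+f(u)_x=0,\qquad a<x<b, \tag{1.1}$$
with $f$ smooth on an open set $U\subset\mathbb R^n$. As in [AC], the system is strictly hyperbolic, and its eigenvalues $\lambda_1<\dots<\lambda_n$ have disjoint ranges. We assume the following.

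* **Temple class.** There are smooth coordinates $W=(W_1,\dots,W_n)$ on $U$, consisting of Riemann invariants, such that each level set of each $W_i$ lies in a hyperplane. Write $\mathbf u=W^{-1}$, $\mathbf f=f\circ\mathbf u$ and $r_j=\partial_j\mathbf u$, so that $\partial_j\mathbf f=\lambda_jr_j$. We regard $\lambda_j$ as a function of $w=W(u)$.
* **Genuine nonlinearity.** $\partial_i\lambda_i>0$ for every $i$.
* **Nonzero speeds.** For some index $p$ we have $\varepsilon_i\lambda_i\ge\lambda_*>0$, where $\varepsilon_i=-1$ for $i\le p$ and $\varepsilon_i=1$ for $i>p$.

Fix the compact set $\Gamma=\mathbf u\big(\prod_i[\alpha_i,\beta_i]\big)\subset U$ and an initial datum $\bar u\in L^\infty([a,b],\Gamma)$. For any $\Gamma$-valued function $u$, write $u^i=W_i\circ u$. Put
$$d_i(x)=b-x\quad(i\le p),\qquad d_i(x)=x-a\quad(i>p).$$
Let $K^\rho$ be the set of $\varphi\in L^\infty([a,b],\Gamma)$ such that, for every $i$,
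$$\varphi^i(y)-\varphi^i(x)\le\frac{\rho\,(y-x)}{\min\{d_i(x),d_i(y)\}}\qquad\text{for a.e. }x<y. \tag{1.2}$$

A *solution* with controls $\tilde u_a,\tilde u_b\in L^\infty([0,\tau],\Gamma)$ is a map $u:[0,\tau]\times[a,b]\to\Gamma$ with the following properties.

**(S1)** It solves (1.1) in distributions with initial datum $\bar u$, and $t\mapsto u(t,\cdot)$ is continuous from $(0,\tau]$ to $L^1$.

**(S2)** The flux $f(u(\cdot,x))$ has weak\* limits $\Psi_a,\Psi_b$ as $x\to a,b$, and for a.e. $t$,
$$\Psi_a(t)\in f(\mathcal V_a(\tilde u_a(t))),\qquad \Psi_b(t)\in f(\mathcal V_b(\tilde u_b(t))).$$
Here $\mathcal V_a(z)$ is the set of values at $x/t=0+$ of Riemann solutions with left state $z$, and $\mathcal V_b(z)$ is defined symmetrically. We use only the trivial fact that $z\in\mathcal V_a(z)\cap\mathcal V_b(z)$.

**(S3)** For every $i$, the Oleinik inequalities hold:
$$u^i(t,y)-u^i(t,x)\le C_*\int_x^y\Big(\frac1t+\frac1{d_i(\xi)}\Big)d\xi\qquad(\text{all }t>0,\text{ a.e. }x<y), \tag{1.3}$$
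$$\varepsilon_i\big(u^i(t_1,x)-u^i(t_2,x)\big)\le C_*\int_{t_1}^{t_2}\Big(\frac1t+\frac1{d_i(x)}\Big)dt\qquad(\text{a.e. }x,\text{ a.e. }t_1<t_2). \tag{1.4}$$
Here $C_*$ is any fixed constant that is large enough in terms of the system and $\Gamma$.

This is Definition 2.2 of [AC], with two clarifications.

* Solutions take values in $\Gamma$. The definition in [AC] says $U$, but the statements and proofs there tacitly use $\Gamma$.
* We correct sign misprints in the arXiv version. As printed, its boundary terms for $i\le p$ are negative, which would exclude constant solutions. Its time increment for $i>p$ is reversed, which would exclude admissible shocks.

Let $\mathcal A(\tau)$ be the set of profiles $u(\tau,\cdot)$ of solutions, as the controls vary.

**Theorem.**

1. *For every $\bar\tau>0$ and every $\tau\ge\bar\tau$, we have $\mathcal A(\tau)\subseteq K^{\rho(\bar\tau)}$, where $\rho(\bar\tau)=C_*\big(1+(b-a)/\bar\tau\big)$.*
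2. *Let $T=2(b-a)/\lambda_*$. There is $\rho'\in(0,\rho(T))$ such that $K^{\rho'}\subseteq\mathcal A(\tau)$ for every $\tau>T$.*
3. *$\mathcal A(\tau)$ is compact in $L^1$ for every $\tau>0$.*

### Previous work

Parts 1 and 2, with $T=4(b-a)/\lambda_*$, are the main theorem of Ancona and Coclite [AC, Theorem 2.1]. Part 3 is their Theorem 2.2. The scalar case goes back to Ancona and Marson [AM].

The substance is part 2. The only proof I know is that of [AC], also outlined in [ABC]. It discretizes the target, estimates the distance between rarefaction fronts, and runs front tracking backward. To identify the limit, it extends a structure theorem for BV solutions and uses the well-posedness theory of Bressan–Goatin [BG] and Ancona–Goatin [AG].

Later, Ancona, Glass and Nguyen [AGN] used classical solutions to attain classes of Lipschitz profiles on the whole line. Elements of $K^\rho$, however, may have jumps and infinite total variation. Oleinik estimates for Temple systems have been obtained by front tracking [BG] and recently, for a class of such systems, by vanishing viscosity [HJ].

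### What is new

The new ingredients are the formula of Proposition 2, which I have not found in the literature, and the estimate for the backward solution in Proposition 3. They replace all the machinery above, including the existence theory for $L^\infty$ data. Beyond elementary real analysis, the only outside result used is invariance of domain: a continuous injection $\mathbb R^n\to\mathbb R^n$ is an open map.

Several underlying ideas are classical. The scalar formula is due to Hopf and Lax [H, L]. The link between backward solutions, semiconcavity and attainability is known for Hamilton–Jacobi equations [BCJS, EZ]. The geometry in Section 2 is that of Temple [T] (see also [S]), and the planes used there are the lines of the Agafonov–Ferapontov congruence [AF].

## 2. Linear forms attached to the system

Choose $\delta>0$ so that $Q=\prod_iI_i$, with $I_i=[\alpha_i-\delta,\beta_i+\delta]$, lies in $W(U)$. Below, $C$ and $\kappa$ denote positive constants that depend only on the system, $\Gamma$ and $\delta$. They may change from line to line. When the index $i$ is understood, $w^c$ denotes $w$ with its $i$-th coordinate replaced by $c$.

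Fix $\hat w\in Q$, and let $\ell_i(c)=\nabla W_i(\mathbf u(\hat w^c))$ for $c\in I_i$. This is a nonzero normal to the hyperplane containing $\{W_i=c\}$. Hence, for $w\in Q$, the product $\ell_i(w_i)\cdot r_j(w)$ vanishes exactly when $j\ne i$. In particular,
$$\ell_1(w_1),\dots,\ell_n(w_n)\ \text{ form a basis for every }w\in Q. \tag{2.1}$$

The vectors $r_i(w)$ and $r_i(w^c)$ are parallel, since both are orthogonal to all $\ell_j(w_j)$ with $j\neq i$. So $\ell_i(c)\cdot r_i(w)$ never vanishes on $I_i\times Q$. It equals $1$ at $(\hat w_i,\hat w)$, and therefore
$$\kappa\le\ell_i(c)\cdot r_i(w)\le C\qquad(c\in I_i,\ w\in Q). \tag{2.2}$$

Define vectors $N_i(c)$ and $[t,x]_w$ in $\mathbb R^{2+n}$ by
$$N_i(c)\cdot(t,x,v)=\ell_i(c)\cdot\big(x\,\mathbf u(w^c)-t\,\mathbf f(w^c)-v\big),\qquad [t,x]_w=\big(t,\ x,\ x\,\mathbf u(w)-t\,\mathbf f(w)\big).$$
The first expression does not depend on $w\in Q$, because for $j\ne i$ its derivative in $w_j$ is $(x-t\lambda_j)\,\ell_i(c)\cdot r_j(w^c)=0$. By (2.1),
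$$(t,x,v)=[t,x]_w\iff N_i(w_i)\cdot(t,x,v)=0\ \text{ for all }i. \tag{2.3}$$
By the fundamental theorem of calculus,
$$N_i(c)\cdot[t,x]_w=\int_{w_i}^c\big(x-t\lambda_i(w^s)\big)\,\ell_i(c)\cdot r_i(w^s)\,ds. \tag{2.4}$$

Let $E_i=\{(0,1),\,(-\varepsilon_i,0)\}$. These are the two directions in the $(t,x)$-plane along which (S3) limits the increase of $u^i$. By (2.2) and (2.4),
$$N_i(c)\cdot[e]_w=\gamma\,(c-w_i)\quad\text{for some }\gamma\in[\kappa,C]\qquad(e\in E_i). \tag{2.5}$$

All our Oleinik inequalities come from the following observation.

**Lemma 1.** *Let $D=[he]_w$, with $h>0$, $e\in E_i$ and $w\in Q$. Let $c,c'\in I_i$ and $M\ge0$. If $N_i(c)\cdot D\ge-Mh^2$ and $N_i(c')\cdot(-D)\ge-Mh^2$, then $c'-c\le CMh$.*

*Proof.* By (2.5), $w_i-c\le CMh$ and $c'-w_i\le CMh$. Add these. ∎

## 3. The Hopf–Lax formula

Let $u_0:\mathbb R\to\Gamma$ be measurable. Put $Y(y)=\big(0,\,y,\,\int_0^yu_0\big)\in\mathbb R^{2+n}$ and
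$$F_i(Z)=\min_{y\in\mathbb R}\ \max_{c\in I_i}\ N_i(c)\cdot\big(Z-Y(y)\big),\qquad Z\in\mathbb R^{2+n}.$$
We write $P=(t,x)$ and $P'=(t',x')$. Upper and lower limits of $L^\infty$ functions are essential limits.

**Proposition 2.** *For each $P\in[0,\infty)\times\mathbb R$ there is a unique $V(P)\in\mathbb R^n$ such that $Z(P)=(P,V(P))$ satisfies*
$$F_1(Z(P))=\dots=F_n(Z(P))=0.$$
*We have $Z(0,y)=Y(y)$, and there is an everywhere defined map $u:(0,\infty)\times\mathbb R\to\Gamma$ such that the following hold.*

**(a)** *For all $P,P'$ there is $w\in Q$ with $Z(P')-Z(P)=[P'-P]_w$. In particular, $|Z(P')-Z(P)|\le C|P'-P|$.*

**(b)** *For $t>0$, we have $V_x=u$ wherever $V_x$ exists, and $V_t=-f(u)$ wherever $V_t$ exists.*

**(c)** *If $P'=P+he$ with $e\in E_i$ and $h,t,t'>0$, then $u^i(P')-u^i(P)\le Ch/\min\{t,t'\}$.*

**(d)** *For each $i$ and each $P$ with $t>0$ there is a point $y$, called a foot of $P$, of the form $y=x-t\lambda_i(w)$ with $w\in Q$, such that $c=u^i(P)$ satisfies*
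$$\liminf_{\xi\uparrow y}u_0^i(\xi)\le c\le\limsup_{\xi\downarrow y}u_0^i(\xi),$$
$$-Ct(k-c)^2\le N_i(k)\cdot\big(Z(P)-Y(y)\big)\le0\qquad(k\in I_i).$$

For $n=1$ and $W(u)=u$, this is the usual formula $V(t,x)=\min_y\big\{\int_0^yu_0+\max_c[c(x-y)-tf(c)]\big\}$.

*Proof.* **Step 1: construction of $V$.** The function $H_i(Z)=\max_{c\in I_i}N_i(c)\cdot Z$ is continuous and subadditive. Since $Y'(\xi)=[0,1]_{W(u_0(\xi))}$ a.e., (2.5) gives
$$N_i(c)\cdot\big(Y(y')-Y(y)\big)=\int_y^{y'}\gamma(\xi)\,\big(c-u_0^i(\xi)\big)\,d\xi,\qquad\kappa\le\gamma\le C. \tag{3.1}$$
Taking for $c$ an endpoint of $I_i$, we get $H_i(Y(y')-Y(y))\ge\kappa|y'-y|$. By subadditivity, $H_i(Z-Y(y))\to\infty$ as $|y|\to\infty$, so the minimum defining $F_i$ is attained. The same bound gives $F_i(Y(y))=0$.

Subadditivity also gives
$$\min_cN_i(c)\cdot(Z'-Z)\le F_i(Z')-F_i(Z)\le\max_cN_i(c)\cdot(Z'-Z).$$
By the intermediate value theorem, for any $Z,Z'$ there is $w\in Q$ with
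$$F_i(Z')-F_i(Z)=N_i(w_i)\cdot(Z'-Z)\qquad\text{for all }i. \tag{3.2}$$

Let $F=(F_1,\dots,F_n)$. By (3.2), (2.1) and compactness of $Q$,
$$\kappa|v'-v|\le|F(P,v')-F(P,v)|\le C|v'-v|.$$
Thus $F(P,\cdot):\mathbb R^n\to\mathbb R^n$ is continuous and injective, with closed image. The image is also open, by invariance of domain. So $F(P,\cdot)$ has exactly one zero $V(P)$. Uniqueness gives $Z(0,y)=Y(y)$. Property (a) follows from (3.2) and (2.3).

**Step 2: a quadratic bound.** Fix $i$ and $P$ with $t>0$, and choose a minimizer $y$ for $F_i(Z(P))$. By (a), $Z(P)-Y(y)=[t,x-y]_w$ for some $w\in Q$. Put
$$c=w_i,\qquad A=x-y-t\lambda_i(w),\qquad g(k)=N_i(k)\cdot\big(Z(P)-Y(y)\big).$$
By (2.4),
$$g(k)=A\int_c^k\ell_i(k)\cdot r_i(w^s)\,ds-t\int_c^k\big(\lambda_i(w^s)-\lambda_i(w)\big)\,\ell_i(k)\cdot r_i(w^s)\,ds. \tag{3.3}$$
By genuine nonlinearity and (2.2), the last integral lies between $\kappa(k-c)^2$ and $C(k-c)^2$.

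We have $g(c)=0=\max_{I_i}g$, and $g'(c)$ is a positive multiple of $A$. Hence $A(k-c)\le0$ for all $k\in I_i$, and so $g(k)\le-\kappa t(k-c)^2$. Since $N_i$ is Lipschitz, every $D\in\mathbb R^{2+n}$ satisfies
$$\begin{aligned}H_i\big(Z(P)-Y(y)+D\big)&\le N_i(c)\cdot D+\max_k\big\{C|k-c||D|-\kappa t(k-c)^2\big\}\\&\le N_i(c)\cdot D+C|D|^2/t.\end{aligned}$$
The left side is nonnegative for $D=Z(P')-Z(P)$, because $F_i(Z(P'))=0$. It is also nonnegative for $D=Y(y)-Y(y')$, because $F_i(Z(P))=0$. Therefore, for all $P'$ and $y'$,
$$N_i(c)\cdot\big(Z(P')-Z(P)\big)\ge-C|P'-P|^2/t, \tag{3.4}$$
$$N_i(c)\cdot\big(Y(y')-Y(y)\big)\le C|y'-y|^2/t. \tag{3.5}$$

**Step 3: conclusion.** Insert (3.1) in (3.5), divide by $|y'-y|$, and let $y'\to y$ from either side. This gives the first pair of inequalities in (d). In particular $c\in[\alpha_i,\beta_i]$, so $c$ is interior to $I_i$. Hence $A=0$, and (3.3) gives the second pair of inequalities.

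Doing this for each $i$, define $u(P)\in\Gamma$ by $u^i(P)=c$. Then (d) holds.

If $V_x(P)$ exists, take $P'=P\pm(0,h)$ in (3.4) and let $h\downarrow0$. This gives $N_i(u^i(P))\cdot(0,1,V_x(P))=0$ for every $i$, so $V_x(P)=u(P)$ by (2.3). The same argument in $t$ completes (b).

Finally, (c) follows from Lemma 1, using (a) and the inequality (3.4) at both $P$ and $P'$. ∎

## 4. The backward solution is admissible

Let $\omega$ be the vertex of $\Gamma$ with $W_i(\omega)=\beta_i$ for $i\le p$ and $W_i(\omega)=\alpha_i$ for $i>p$. Given $\varphi\in K^\rho$, extend it by $\omega$ outside $[a,b]$. Then (1.2) holds on the whole half-line $\{d_i>0\}$. Indeed, for a pair in this half-line with a point outside $[a,b]$, the left side of (1.2) is nonpositive.

Apply Proposition 2 to $u_0(x)=\varphi(-x)$, obtaining $\hat Z$ and $\hat u$. Define the *backward solution* by
$$Z(P)=(P,V(P))=-\hat Z(-P)\quad(t\le0),\qquad u(P)=\hat u(-P)\quad(t<0).$$
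Properties (a) and (b) are unchanged by this reflection, and now $Z(0,y)=Y(y)=(0,y,\int_0^y\varphi)$. Property (d) provides a foot $y=x+|t|\lambda_i(w)$ such that $c=u^i(P)$ satisfies
$$\liminf_{\xi\downarrow y}\varphi^i(\xi)\le c\le\limsup_{\xi\uparrow y}\varphi^i(\xi), \tag{4.1}$$
$$0\le N_i(k)\cdot\big(Z(P)-Y(y)\big)\le C|t|(k-c)^2\qquad(k\in I_i). \tag{4.2}$$

The reflection reverses the inequality in (c). We now show that, for small $\rho$, an inequality in the admissible direction also holds inside the strip.

**Proposition 3.** *There is $\rho_0>0$, depending only on the system, $\Gamma$ and $\delta$, with the following property. If $\varphi\in K^\rho$ and $0<\rho\le\rho_0$, then the backward solution satisfies*
$$u^i(P')-u^i(P)\le\frac{C\rho\,h}{\min\{d_i(x),d_i(x')\}} \tag{4.3}$$
*whenever $P$ and $P'=P+he$ lie in $(-\infty,0)\times(a,b)$, with $h>0$, $e\in E_i$ and $\frac12\le t'/t\le2$.*

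*Proof.* Let $y,y'$ be feet of $P,P'$. Put $c=u^i(P)$ and $d=\min\{d_i(y),d_i(y')\}$. We have $d_i(y)\ge d_i(x)+\lambda_*|t|$, and likewise for $y'$. Hence
$$d\ge\min\{d_i(x),d_i(x')\}>0,\qquad |t|\le 2d/\lambda_*. \tag{4.4}$$

Let $J$ be the interval between $y$ and $y'$, and choose $\sigma=\pm1$ with $\sigma(y'-y)\ge0$. Let $\mu$ be the least nonnegative number such that $\sigma(\varphi^i-c)\le\mu$ a.e. on $J$. Apply (1.2) to two points of $J$, let the one nearer to $y$ tend to $y$, and use (4.1). This gives
$$\mu\le\rho\,|J|/d.$$

Fix $\theta\in(0,1]$ with $\theta\max_j(\beta_j-\alpha_j)\le\delta$. Both $c$ and $c+\sigma\mu$ lie in $[\alpha_i,\beta_i]$, so
$$k=c+\sigma(1+\theta)\mu$$
lies in $I_i$. Moreover, $\sigma(k-\varphi^i)\ge\theta\mu$ a.e. on $J$. By (3.1) for the datum $\varphi$, absorbing $\theta$ into $\kappa$,
$$N_i(k)\cdot\big(Y(y')-Y(y)\big)\ge\kappa\mu|J|\ge\kappa d\mu^2/\rho.$$

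Now write
$$D:=Z(P')-Z(P)=\big(Z(P')-Y(y')\big)+\big(Y(y')-Y(y)\big)-\big(Z(P)-Y(y)\big).$$
Use the lower bound in (4.2) at $P'$ and the upper bound at $P$. By (4.4), if $\rho_0$ is small enough,
$$N_i(k)\cdot D\ge\frac{\kappa d\mu^2}{\rho}-C|t|\mu^2\ge\frac{\kappa d\mu^2}{2\rho}.$$
Since $|k-c|\le2\mu$ and $|D|\le Ch$, it follows that
$$N_i(c)\cdot D\ge\frac{\kappa d\mu^2}{2\rho}-C\mu h\ge-\frac{C\rho h^2}{d}.$$

The argument so far applies equally with $P$ and $P'$ exchanged. So also $N_i(u^i(P'))\cdot(-D)\ge-C\rho h^2/d$. Lemma 1, property (a) and (4.4) give (4.3). ∎

## 5. Proof of the theorem

We require $C_*$ to be at least the constant in Proposition 2(c). We use two elementary facts.

**(F1)** If $V$ is Lipschitz on a rectangle, then $t\mapsto V_x(t,\cdot)$ and $x\mapsto V_t(\cdot,x)$ are weak\* continuous in $L^\infty$.

**(F2)** The $\Gamma$-valued profiles that satisfy (1.3) for some $t\ge t_0>0$ form a precompact subset of $L^1(a,b)$. Indeed, their coordinates are bounded and become nonincreasing after subtracting a fixed smooth function on $(a,b)$, so Helly's theorem applies. For such profiles, weak\* convergence therefore implies $L^1$ convergence, and (1.3) passes to the limit.

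### Part 1

For $t=\tau\ge\bar\tau$, the integrand in (1.3) is at most
$$\frac{1+(b-a)/\bar\tau}{\min\{d_i(x),d_i(y)\}}.$$
This gives (1.2) with $\rho=\rho(\bar\tau)$. ∎

### Part 2

Choose $\rho'\in(0,\rho_0]$ with $\rho'<\rho(T)$ and $C\rho'\le C_*$, where $C$ is the constant in (4.3). Let $\varphi\in K^{\rho'}$ and $\tau>T$. Extend both $\bar u$ and $\varphi$ by $\omega$. Let $u_+$ be the solution of Proposition 2 with datum $\bar u$, and let $u_-$ be the backward solution with datum $\varphi$.

If $x\in[a,b]$ and $|t|=\tau/2$, every foot $y$ of $(t,x)$ satisfies $|y-x|\ge\lambda_*\tau/2>b-a$. So $y$ lies outside $[a,b]$, and (d) and (4.1) give
$$u_+(\tau/2,x)=\omega=u_-(-\tau/2,x)\qquad\text{for all }x\in[a,b].$$
For $x\in[a,b]$, set $u(0,x)=\bar u(x)$, $u(\tau,x)=\varphi(x)$, and
$$u(t,x)=\begin{cases}u_+(t,x),&0<t\le\tau/2,\\ u_-(t-\tau,x),&\tau/2\le t<\tau.\end{cases}$$

By (b), the two potentials differ by a constant on the segment $t=\tau/2$. After adjusting this constant, they join to a Lipschitz map $V$ on $[0,\tau]\times[a,b]$ such that, as $L^\infty$ functions,
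$$V_x(t,\cdot)=u(t,\cdot)\ \text{ for all }t\in[0,\tau],\qquad V_t(\cdot,x)=-f(u(\cdot,x))\ \text{ for all }x\in[a,b]. \tag{5.1}$$

We check the three conditions.

*(S3).* Sum (c) or (4.3) over a partition of a horizontal or vertical segment, splitting at $t=\tau/2$ if necessary, and let the mesh tend to zero. This gives (1.3) and (1.4) for times in $(0,\tau)$. By (5.1), (F1) and (F2), inequality (1.3) also holds at $t=\tau$.

*(S1).* The equation and the initial condition follow from (5.1) by integration by parts. Continuity in $L^1$ on $(0,\tau]$ follows from (F1) and (F2).

*(S2).* Take the controls $\tilde u_a=u(\cdot,a)$ and $\tilde u_b=u(\cdot,b)$. By (5.1) and (F1), the flux has weak\* traces $f(\tilde u_a)$ and $f(\tilde u_b)$.

Hence $\varphi=u(\tau,\cdot)\in\mathcal A(\tau)$. ∎

### Part 3

We first check that $f$ is injective on $\Gamma$ and that $f(\Gamma)$ is convex. Put $G_i(c,z)=-\varepsilon_iN_i(c)\cdot(1,0,-z)$, which is affine in $z$. By (2.5), $G_i(c,\mathbf f(w))$ has the sign of $c-w_i$, and injectivity follows. Together with the intermediate value theorem and (2.3), this sign rule gives
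$$f(\Gamma)=\{z:\ G_i(\alpha_i,z)\le0\le G_i(\beta_i,z)\text{ for all }i\},$$
which is convex.

The rest follows [AC]. Let $(u_m)$ be a sequence of solutions. By (S1), they have uniformly Lipschitz potentials $V_m$ with $V_m(0,x)=\int_a^x\bar u$ and $\partial_xV_m(t,\cdot)=u_m(t,\cdot)$ for every $t>0$. Along a subsequence, $V_m\to V$ uniformly. Put $u=V_x$.

For each $t>0$ we have $u_m(t,\cdot)\to u(t,\cdot)$ weak\*, hence in $L^1$ by (F2). By dominated convergence, $u_m\to u$ in $L^1$ of the rectangle. So $u$ is $\Gamma$-valued, it satisfies (S3), and $V_t=-f(u)$ a.e.

Thus the second identity in (5.1) holds for a.e. $x$. By (F1) and the convexity of the compact set $f(\Gamma)$, the function $-V_t(\cdot,x)$ takes values in $f(\Gamma)$ for every $x\in[a,b]$. On the exceptional null set of $x$, redefine $u(\cdot,x)=f^{-1}(-V_t(\cdot,x))$. Then (5.1) holds, and (S1) and (S2) follow as in part 2. Hence the limit $u(\tau,\cdot)$ lies in $\mathcal A(\tau)$. ∎

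## 6. Complement: strong traces

Ancona and Coclite note that part 2 remains true if only trajectories of their front-tracking flow are allowed. Their uniqueness theorem [AC, Theorem 2.4] says that a $\Gamma$-valued solution is such a trajectory if it takes its initial datum, and the incoming Riemann coordinates of its boundary data, in the strong $L^1$ sense. The solution built in part 2 has these properties.

*Initial datum.* Let $x$ be a Lebesgue point of $\bar u$, let $y$ be a foot of $(t,x)$, and fix $\eta>0$. Use (3.1) and (3.5) with $y'=y\pm\eta t$. Since $|y-x|\le Ct$, replacing $\bar u^i(\xi)$ by $\bar u^i(x)$ in the integral causes an error $o(t)$. Hence
$$\limsup_{t\downarrow0}|u^i(t,x)-\bar u^i(x)|\le C\eta.$$
As $\eta$ is arbitrary, $u(t,\cdot)\to\bar u$ a.e. and in $L^1$.

*Boundary data.* By (c) and its reflection, the functions $u(\cdot,x)$, $x\in[a,b]$, have uniformly bounded variation on each compact subinterval of $(0,\tau)$. They are therefore precompact in $L^1(0,\tau)$. By (5.1), (F1) and the injectivity of $f$ on $\Gamma$, the map $x\mapsto u(\cdot,x)$ is continuous from $[a,b]$ to $L^1(0,\tau)$. So both controls are strong traces of $u$.

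## References

Numbered statements from [AC] refer to the arXiv version.

* **[ABC]** F. Ancona, A. Bressan, G. M. Coclite, *Some results on the boundary control of systems of conservation laws*, arXiv:math/0205246.
* **[AC]** F. Ancona, G. M. Coclite, *On the attainable set for Temple class systems with boundary controls*, SIAM J. Control Optim. 43 (2005), 2166–2190; arXiv:math/0205167.
* **[AF]** S. I. Agafonov, E. V. Ferapontov, *Systems of conservation laws from the point of view of the projective theory of congruences*, Izv. RAN Ser. Mat. 60 (1996), no. 6, 3–30.
* **[AG]** F. Ancona, P. Goatin, *Uniqueness and stability of $L^\infty$ solutions for Temple class systems with boundary and properties of the attainable sets*, SIAM J. Math. Anal. 34 (2002).
* **[AGN]** F. Ancona, O. Glass, K. T. Nguyen, *On compactness estimates for hyperbolic systems of conservation laws*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015), 1229–1257.
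* **[AM]** F. Ancona, A. Marson, *On the attainable set for scalar nonlinear conservation laws with boundary control*, SIAM J. Control Optim. 36 (1998), 290–312.
* **[BCJS]** E. N. Barron, P. Cannarsa, R. Jensen, C. Sinestrari, *Regularity of Hamilton–Jacobi equations when forward is backward*, Indiana Univ. Math. J. 48 (1999).
* **[BG]** A. Bressan, P. Goatin, *Stability of $L^\infty$ solutions of Temple class systems*, Differential Integral Equations 13 (2000).
* **[EZ]** C. Esteve, E. Zuazua, *The inverse problem for Hamilton–Jacobi equations and semiconcave envelopes*, arXiv:2003.06914.
* **[H]** E. Hopf, *The partial differential equation $u_t+uu_x=\mu u_{xx}$*, Comm. Pure Appl. Math. 3 (1950).
* **[HJ]** B. Haspot, A. Jana, *Oleinik estimate for a class of Temple systems via vanishing viscosity limit*, arXiv:2611.34833.
* **[L]** P. D. Lax, *Hyperbolic systems of conservation laws II*, Comm. Pure Appl. Math. 10 (1957).
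* **[S]** D. Serre, *Systems of Conservation Laws 2*, Cambridge University Press, 2000.
* **[T]** B. Temple, *Systems of conservation laws with invariant submanifolds*, Trans. Amer. Math. Soc. 280 (1983).
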